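# Anisotropic domain walls without naked singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct static, anisotropic, non-extreme domain walls that have no naked singularities. They exist for every surface energy density above the extreme value. The wall is a torus, the anti-de Sitter side closes smoothly, and the side with $\Lambda=0$ contains $n$ black holes with a common Hawking temperature. Away from the holes the geometry is exponentially close to a singular wall of Jensen and Soleng. Near the extreme limit a single black hole suffices, and its temperature vanishes as $(\sigma-\sigma_{\rm ext})^{5/6}$.

## 1 Introduction

The gravitational field of a vacuum domain wall is in general time-dependent [1]. Static planar walls occur in $N=1$ supergravity [2], where the surface energy density $\sigma$ is tuned to the vacuum energies. Between vacua with $\Lambda=-3\alpha^2$ and $\Lambda=0$ this *extreme* value is $\sigma_{\rm ext}=2\alpha$.[^1] Isotropic *non-extreme* walls, with $\sigma>\sigma_{\rm ext}$, are accelerating bubbles [3].

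Jensen and Soleng [4], extending a solution of Tomita [5], showed that a non-extreme wall can be static and flat if the field around it is anisotropic. Their space–times contain naked singularities. The temperatures on the two sides are generically different, and they concluded that such walls decay by Hawking radiation. Static non-extreme walls with no naked singularity are known in spherical symmetry, where black holes hold them in equilibrium [6, 7]. We know of no earlier example with planar or toroidal topology.

In this paper we prove that such walls exist. Let

$$
R=\frac34\left(1-\frac{4\alpha^2}{\sigma^2}\right)^{-2/3}. \tag{1}
$$

We show that there is a universal constant $N_0$ such that, whenever $\sigma>2\alpha\ge0$ and $nR\ge N_0$, there is a regular static toroidal wall in equilibrium with $n$ black holes of equal temperature. The precise statement is in Sect. 4.2.

We use two known vacuum solutions as building blocks. One is the anti-de Sitter (AdS) soliton [8]. The other is the periodic Schwarzschild solution of Myers [9] and of Korotkin and Nicolai [10] (see also Ref. [11]), whose far field is of Kasner type. The latter has recently appeared as the small-scale limit of Ozuch's Einstein metrics with $\Lambda>0$ [12]. Chu and Stern [13] construct such metrics in a dihedral symmetry class like the one used below, and related results are in Ref. [14]. Those works concern a single positive cosmological constant and no wall. The new step here is the exact solution of the junction problem, in which the wall is a free boundary.

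We consider line elements

$$
ds^2=A^2dt^2-B^2dy^2-q,\qquad A=e^{(w+\psi)/2},\quad B=e^{(w-\psi)/2}, \tag{2}
$$

where $q$ is a Riemannian metric on a surface and $w,\psi$ are functions on that surface.

[^1]: Units are chosen with $8\pi G=c=k_B=1$. Formulae for $\alpha=0$ are understood as limits.

## 2 The homogeneous solution

We first recall the walls of Ref. [4], which are invariant under translations in $t$, $x$ and $y$. On each side let $H_{(i)}$ be the logarithmic derivatives of the three scale factors along the normal pointing towards the wall. The junction conditions are $H^-_{(i)}+H^+_{(i)}=\sigma/2$, where the minus sign labels the AdS side. For $\sigma>2\alpha$ these conditions and the Einstein equations give, at the wall,

$$
H^-_{(i)}=H+c_{(i)}h,\qquad H^+_{(i)}=(1-c_{(i)})h,\qquad H+h=\frac\sigma2,\qquad h=\frac{\sigma^2-4\alpha^2}{4\sigma}, \tag{3}
$$

with $\sum c_{(i)}=0$ and $\sum c_{(i)}^2=6$.

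Both sides end at a finite distance, with Kasner exponents $(1+c_{(i)})/3$ and $(1-c_{(i)})/3$ respectively. The curvature at a Kasner end is bounded only if the exponents are a permutation of $(1,0,0)$, and this cannot hold for both sets. Every non-extreme wall of this form therefore has a naked singularity, and we must give up a translation symmetry.

We start from the wall with $(c_{(t)},c_{(x)},c_{(y)})=(-1,2,-1)$, for which $\psi=0$. Its AdS side is the soliton

$$
q=dz^2+C^2d\theta^2,\qquad 
e^{w_0}=\tfrac34\cosh^{4/3}\tfrac{3\alpha z}{2},\qquad 
C=\frac{2\sinh(3\alpha z/2)}{3\alpha\cosh^{1/3}(3\alpha z/2)}, \tag{4}
$$

which is smooth at $z=0$ when $\theta$ has period $2\pi$. Here $H=\alpha\coth3\alpha z$ and $h=\alpha/\sinh3\alpha z$. A prime will denote $\partial_z$ and a dot $\partial_\theta$. The functions

$$
a\equiv w_0'=2(H-h),\qquad b\equiv C'/C=H+2h
$$

satisfy

$$
a'=3ha,\quad h'=-3Hh,\quad b'+b^2=\tfrac14a^2,\quad a'+ab+a^2=6\alpha^2,\quad 4hCe^{w_0}=1. \tag{5}
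$$

The wall lies at $z=z_0$, where $\tanh(3\alpha z_0/2)=2\alpha/\sigma$. There $e^{w_0}=R$ and

$$
a+4h=\sigma,\qquad b-h=\sigma/2,\qquad 4hCR=1. \tag{6}
$$

The other side is

$$
ds^2=\rho\,(dt^2-dy^2)-e^{2\lambda_0}\rho^{-1/2}(d\rho^2+dx^2),\qquad 0<\rho\le R, \tag{7}
$$

with $e^{\lambda_0}=C(z_0)R^{1/4}$, and with $x=\theta$ on the wall. It remains to remove the naked singularity at $\rho=0$.

## 3 Inhomogeneous vacuum solutions

In a conformal coordinate, with $q=e^{2\nu}|d\zeta|^2$, the Einstein equations for the metric (2) consist of

$$
\Delta w+|\nabla w|^2-6\alpha^2e^{2\nu}=0, \tag{8a}
$$

$$
\Delta\nu-\tfrac14\left(|\nabla w|^2-|\nabla\psi|^2\right)=0, \tag{8b}
$$

$$
\Delta\psi+\nabla w\cdot\nabla\psi=0, \tag{8c}
$$

where the operators are the flat ones, together with the constraint

$$
P\equiv w_{\zeta\zeta}-2\nu_\zeta w_\zeta+\tfrac12\left(w_\zeta^2+\psi_\zeta^2\right)=0. \tag{9}
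$$

The quantity $P$ is the $\zeta\zeta$ component of the tensor $E=\mathrm{Hess}_q\,w+\frac12(dw^2+d\psi^2)$. Differentiating $P$ and inserting Eqs. (8) gives $P_{\bar\zeta}=-w_{\bar\zeta}P$. Hence $e^wP$ is holomorphic for every solution of Eqs. (8).

On the AdS side we let $\zeta=re^{i\theta}$ range over the unit disc $D$. For the soliton, $\ln r=-\int_z^{z_0}dz/C$ and $\nu=\nu_0\equiv\ln(C/r)$.

On the side with $\Lambda=0$ we use Weyl coordinates $\zeta=\rho+ix$, with $x$ of period $2\pi$. We write $w_+=\ln\rho$ and $\nu_+=\lambda-\frac14\ln\rho$. The field equations become

$$
\Delta_3\psi_+=0,\qquad 
\lambda_\rho=\frac\rho4\left(\psi_{+,\rho}^2-\psi_{+,x}^2\right),\qquad 
\lambda_x=\frac\rho2\,\psi_{+,\rho}\psi_{+,x}, \tag{10}
$$

where $\Delta_3=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_x^2$ is the axisymmetric Laplacian on $\mathbb R^2\times S^1$. The usual Weyl potentials are $U=\frac12(\ln\rho+\psi_+)$ and $\gamma=\nu_++U$.

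Now consider

$$
\chi_n=-\frac4\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\,K_0\big((2j+1)n\rho\big)\cos\big((2j+1)nx\big). \tag{11}
$$

Since $\Delta_3[K_0(k\rho)\cos kx]=-2\pi\delta^2\cos kx$, where $\delta^2$ is the delta function on $\mathbb R^2$, we have $\Delta_3\chi_n=2\pi\,\mathrm{sgn}(\cos nx)\,\delta^2$. Thus $\frac12(\ln\rho+\chi_n)$ is the Newtonian potential of $n$ rods of density $\frac12$, occupying the parts of the axis where $\cos nx\ge0$. This is the periodic Schwarzschild potential [9–11] with rods and gaps of equal length. The function $\chi_n$ decays like $e^{-n\rho}$, so its far field is precisely Eq. (7).

We impose the symmetries of $\chi_n$ on the whole solution. In the angle $\theta$ or $x$,

$$
w,\ \nu,\ \psi\ \text{ are even};\qquad w,\ \nu\ \text{ have period }\pi/n;\qquad \psi\ \text{ changes sign under a shift by }\pi/n. \tag{12}
$$

Suppose that $\psi_+-\chi_n$ is smooth and harmonic in a solid torus around the axis, and that $\psi_+$ has these symmetries. Then $\lambda_x$ is odd and has period $\pi/n$, so $\lambda$ is single-valued and has period $\pi/n$.

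To see that the metric is regular we use the following result of Geroch and Hartle [15] (see also Ref. [11], Sect. II). Suppose that near a rod $U$ is the Schwarzschild potential of that rod plus a smooth harmonic function that takes equal values at the two ends. Then $\gamma$ has the same constant value $\gamma_0$ on the two adjacent parts of the axis. If $y$ has period $2\pi e^{\gamma_0}$, the axis is regular and the rod is a smooth, non-degenerate horizon of spherical topology.

In our case $U$ is even about the centre of each rod, so the hypothesis holds, and $\gamma_0$ is common to all the gaps. With this one choice of the period of $y$, we have $n$ regular black holes and no struts. No other condition will restrict that period.

## 4 Domain wall solutions

### 4.1 Israel matching

Let $\partial_\pm$ be the unit normal derivatives pointing out of the two sides. Let $K_\pm$ be the corresponding geodesic curvatures of the wall in the metric $q$. For a wall whose tension equals its energy density, Israel's conditions [16] say that $w$, $\psi$ and the arc length $l$ agree on the two sides, and that

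$$
\partial_-w+\partial_+w=\sigma,\qquad K_-+K_+=\sigma/2,\qquad \partial_-\psi+\partial_+\psi=0. \tag{13}
$$

These conditions make the constraint (9) on the AdS side redundant. The tangential–normal components of $E$ are

$$
E_\pm=\partial_l(\partial_\pm w)-K_\pm\partial_lw+\tfrac12\left(\partial_lw\,\partial_\pm w+\partial_l\psi\,\partial_\pm\psi\right),
$$

and Eqs. (13) give $E_-+E_+=0$. Equations (10) imply $E_+=0$. Therefore $E_-=0$, which means that $\zeta^2e^wP$ is real on the unit circle. This function is holomorphic in $D$ and vanishes at the origin, so it vanishes identically.

On the Weyl side we describe the wall by

$$
\rho=R+f(\theta),\qquad x=\theta+g(\theta),
$$

where $f$ is even, $g$ is odd, and both have period $\pi/n$. Put $\ell=(\dot\rho^2+\dot x^2)^{1/2}$ and $\mathcal N=\dot x\,\partial_\rho-\dot\rho\,\partial_x$. Multiplying Eqs. (13) by $dl/d\theta$, we obtain the six matching conditions at $r=1$:

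$$
w-\ln\rho=0, \tag{14a}
$$

$$
\nu+\tfrac14\ln\rho-\lambda-\ln\ell=0, \tag{14b}
$$

$$
w_r+\frac{\dot x}{\rho}-\sigma e^\nu=0, \tag{14c}
$$

$$
1+\nu_r+\frac{\dot\rho\ddot x-\dot x\ddot\rho}{\ell^2}-\frac{\dot x}{4\rho}+\mathcal N\lambda-\frac\sigma2e^\nu=0, \tag{14d}
$$

$$
\psi-\psi_+=0, \tag{14e}
$$

$$
\psi_r+\mathcal N\psi_+=0. \tag{14f}
$$

By Eqs. (10), $\mathcal N\lambda$ and $d\lambda/d\theta$ are quadratic in the gradient of $\psi_+$ on the wall. The only further unknown in $\lambda$ is its mean over $\theta$, which we write as $\lambda_0+\beta$.

### 4.2 Walls with black holes

Our main result is the following.

*There is a constant $N_0$ with this property. Let $\alpha\ge0$, $\sigma>2\alpha$, and let $n$ be a positive integer with $nR\ge N_0$. Then Eqs. (8)–(10) and (14) have a solution with the symmetries (12), in which $\psi_+-\chi_n$ is smooth and harmonic. The space–time is smooth off the wall, including the axis and the $n$ horizons, and is twice continuously differentiable up to the wall from each side. On the whole AdS side, and for $\rho\ge R/2$, the functions $w,\nu,\psi$ and the position of the wall differ from those of Sect. 2 by $O(e^{-nR/4})$ in the $\mathcal C^2$ norm.*

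To prove it we rescale lengths so that $\sigma=2$ and $0\le\alpha<1$. We write $F_1\lesssim F_2$ if $F_1\le(2R)^mF_2$ for a constant $m$ independent of $\alpha$ and $n$. Since $2R\ge\frac32$, this notation absorbs all absolute constants.

From Eq. (4), the quantities $e^{z_0}$, $1/h$, $e^{\pm\nu_0}$, $(C/z)^{\pm1}$ and $e^{\pm w_0}$ are $\lesssim1$ on $D$. The same holds for each Cartesian derivative of $w_0$ and $\nu_0$. Indeed, the covariant derivatives of these two functions in the metric (4) are bounded uniformly in $\alpha$.

We first transfer the problem to fixed domains. Let $\mathcal V$ be the solid torus $\rho\le R$. Choose smooth cut-off functions $\eta_1,\eta_2$ of $\rho/R$ such that:

- $\eta_1=0$ for $\rho\le R/3$ and $\eta_1=1$ for $\rho\ge R/2$;
- $\eta_2=0$ for $\rho\le R/2$ and $\eta_2=1$ near $\rho=R$.

For small $f$ and $g$ the map

$$
\Xi(\rho,\theta)=\big(\rho+\eta_2f(\theta),\ \theta+\eta_2g(\theta)\big)
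$$

takes $\mathcal V$ diffeomorphically onto the region bounded by the wall. We set

$$
\psi_+=(1-\eta_1)\chi_n+u\circ\Xi^{-1},
$$

with $u$ an axisymmetric function on $\mathcal V$. Then $\psi_+-\chi_n$ is harmonic if and only if

$$
\left[\Delta_3(u\circ\Xi^{-1})\right]\circ\Xi=J_n,\qquad J_n\equiv\Delta_3(\eta_1\chi_n). \tag{15}
$$

Here we have used that $J_n$ is supported in $R/3\le\rho\le R/2$, where $\Xi$ is the identity. Near the wall $\psi_+=u\circ\Xi^{-1}$, so the black holes enter the equations only through $J_n$.

Write $w=w_0+W$ and $\nu=\nu_0+V$ on $D$. With $\mathsf H^k$ denoting Sobolev spaces, let $X$ be the space of $v=(W,V,\psi,u,f,g,\beta)$ with the stated symmetries and with

$$
W\in\mathsf H^5(D),\quad V,\psi\in\mathsf H^4(D),\quad u\in\mathsf H^4(\mathcal V),\quad f,g\in\mathsf H^{9/2}(S^1),\quad\beta\in\mathbb R.
$$

Let $\mathcal F(v)$ be the list of left-hand sides of Eqs. (8a–c), (15) and (14a–f). It lies in the space $Y$ whose components have the corresponding symmetries and the Sobolev orders

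$$
(3,\,2,\,2),\qquad 2,\qquad\left(\tfrac92,\tfrac72,\tfrac72,\tfrac52,\tfrac72,\tfrac52\right).
$$

The solution of Sect. 2 gives $\mathcal F(0)=0$.

All the spaces in which products are taken are Banach algebras. The map $\mathcal F$ is built from products, derivatives, traces, integration in $\theta$, and analytic functions of the unknowns. The coefficients in Eq. (15) involve at most two derivatives of $f$ and $g$, and so belong to $\mathsf H^2$. Hence $\mathcal F$ is smooth near $0$, and its second derivative is $\lesssim1$ on a ball of radius $\gtrsim1$. These bounds do not depend on $n$, which only selects a closed subspace.

In the Appendix we prove that $\mathcal L=D\mathcal F(0):X\to Y$ is invertible, with

$$
\|\mathcal L^{-1}\|\lesssim1. \tag{16}
$$

We may therefore fix $M=(2R)^m$ so that $\|\mathcal L^{-1}\|\le M$, and $\|D^2\mathcal F\|\le M$ for $\|v\|\le1/M$.

Regard $J_n$ as an element of $Y$ whose other components vanish. If $\|J_n\|\le1/(4M^3)$, the map

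$$
v\longmapsto\mathcal L^{-1}\big(J_n-\mathcal F(v)+\mathcal Lv\big)
$$

sends the ball $\|v\|\le2M\|J_n\|$ into itself with Lipschitz constant at most $\frac12$. Its fixed point solves $\mathcal F(v)=J_n$.

By Eq. (11) and the decay of $K_0$, the norm $\|J_n\|$ is bounded by $e^{-nR/3}$ times a fixed power of $2nR$. Also $M\le(2nR)^m$. The smallness condition thus holds once $nR$ exceeds a universal constant $N_0$, and then $\|v\|=O(e^{-nR/4})$.

Finally, $\mathsf H^4\subset\mathcal C^2$ in two and three dimensions, and the solution is smooth in the interior by elliptic regularity. Equations (10) extend $\lambda$ from the wall to the whole Weyl side. Section 4.1 supplies the constraint (9) on the disc, and Sect. 3 gives regularity on the axis and at the horizons. This completes the proof.

### 4.3 Space–time structure and Hawking temperature

On a static slice, the AdS side is a solid torus in which the $\theta$ circle contracts. The other side is a solid torus in which the $y$ circle contracts, with $n$ balls removed. The slice is therefore a three-sphere with $n$ holes, bounded by the horizons. It is compact, the curvature is bounded off the wall, and there are no conical singularities. For $n=1$ its interior is homeomorphic to $\mathbb R^3$, like a slice of the extreme wall.

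The shift $x\to x+2\pi/n$ permutes the horizons, so they share one surface gravity $\kappa$. Imaginary time of period $2\pi/\kappa$ makes the Euclidean section regular at all of them at once. The temperature difference behind the decay argument of Ref. [4] is absent.

We can also calculate the temperature. The shift $x\to x+\pi/n$ preserves $q$ and exchanges $A$ with $B$. Hence $\kappa$, which is $|\nabla A|_q$ on a horizon, equals $|\nabla B|_q=e^{-\gamma_0}$ on the axis.

Along the symmetry line $x=\pi/n$ we have $U_x=0$, and so $\gamma_\rho=\rho U_\rho^2$. On that line

$$
\rho U_\rho=p(n\rho)+\tfrac12\rho\,\partial_\rho(\psi_+-\chi_n),\qquad 
p(\tau)=\frac12-\frac{2\tau}{\pi}\sum_{j\ge0}(-1)^jK_1\big((2j+1)\tau\big).
$$

The function $p$ is $O(\tau^2)$ at the regular axis and tends exponentially to $\frac12$ at infinity. The pure number

$$
\ln\Gamma=\lim_{L\to\infty}\left[\int_0^Lp^2\,\frac{d\tau}{\tau}-\frac14\ln L\right]
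$$

is therefore finite. The gradient of $\psi_+-\chi_n$ is exponentially small. Integrating from the axis to the wall thus gives $e^{\gamma-\gamma_0}=\Gamma(nR)^{1/4}$, up to a relative error $O(e^{-nR/4})$.

To the same accuracy, $e^\gamma=CA$ and $A^2=R$ at the wall. Using $4hCR=1$, we find that the temperature measured at the wall is

$$
T=\frac{\hbar\kappa}{2\pi A}=\frac{\hbar\,\Gamma}{2\pi}\,\frac{\sigma^2-4\alpha^2}{\sigma}\,(nR)^{1/4}\left[1+O(e^{-nR/4})\right]. \tag{17}
$$

The two circumferences of the wall are, to the same accuracy, $2\pi C(z_0)$ and $\hbar/T$.

The black holes cannot be dispensed with. On any regular, compact, static region with $\Lambda=0$ the lapse $A$ is harmonic, whatever the spatial symmetry. If the region is bounded by the wall and by horizons of areas $\mathcal A_i$, then

$$
\oint_{\rm wall}\partial_+A\;dS=\sum_i\kappa_i\mathcal A_i .
$$

For walls close to ours, $\partial_+\ln A$ is close to $2h>0$. At least one horizon must then be present.

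### 4.4 The extreme limit

Let $\alpha>0$ and $\sigma\to\sigma_{\rm ext}$. By Eq. (1), $R\to\infty$. Sufficiently near the extreme limit the condition $nR\ge N_0$ therefore holds for *every* $n\ge1$, and the minimal number of black holes is attained.

With $\delta=(\sigma-\sigma_{\rm ext})/\alpha$ and $n$ fixed, Eq. (17) becomes

$$
T\sim\frac{\hbar\,\Gamma\alpha}{\pi}\left(\frac{3n}{4}\right)^{1/4}\delta^{5/6}.
$$

The circumferences of the wall grow as $\delta^{-1/3}$ and $\delta^{-5/6}$. The centre of the soliton and the black holes recede to infinite distance. Since $h\to0$ and $H\to\alpha$, the geometry within any fixed distance of the wall tends to that of the planar supersymmetric wall.

## 5 Conclusion

Naked singularities are forced on static anisotropic non-extreme walls by translation invariance. Once that symmetry is reduced, regular toroidal walls exist for all $\sigma>\sigma_{\rm ext}$, including Tomita's case $\alpha=0$.

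These walls are in equilibrium with black holes of a single, finite temperature. Near the supersymmetric limit one black hole is enough.

We have worked with thin walls and with the anisotropy $(-1,2,-1)$, and we have not evaluated $N_0$. Equality of the temperatures does not imply dynamical stability, which remains open.

## Appendix: The linearized equations are invertible

Here we prove Eq. (16). Put $F=f/R$. The equation $\mathcal Lv=(e_1,\dots,e_4,j_1,\dots,j_6)$ splits into two independent systems. The first is

$$
\Delta W+2\nabla w_0\cdot\nabla W-12\alpha^2e^{2\nu_0}V=e_1,\qquad 
\Delta V-\tfrac12\nabla w_0\cdot\nabla W=e_2, \tag{A1}
$$

with the conditions at $r=1$

$$
W-F=j_1, \tag{A2a}
$$

$$
V+\tfrac14F-\dot g-\beta=j_2, \tag{A2b}
$$

$$
W_r+\frac{\dot g-F}{R}-\sigma CV=j_3, \tag{A2c}
$$

$$
V_r-R\ddot F-\frac{\dot g-F}{4R}-\frac\sigma2CV=j_4. \tag{A2d}
$$

The second is

$$
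\Delta\psi+\nabla w_0\cdot\nabla\psi=e_3,\qquad\Delta_3u=e_4,\qquad\psi-u=j_5,\qquad\psi_r+u_\rho=j_6, \tag{A3}
$$

where the last two equations hold on the wall. By the symmetries (12), the first system contains only even Fourier modes in $\theta$, and the second has no constant mode.

### A.1 Reduction to an $L^2$ estimate

Define $\mathcal L_0$ by keeping only the Laplacians in the interior equations, and by replacing the left-hand sides of Eqs. (A2) with

$$
W-F,\qquad V-\dot g,\qquad W_r+\dot g/R-\sigma CV,\qquad V_r-R\ddot F .
$$

The wall conditions in Eqs. (A3) are unchanged. The difference $\mathcal L-\mathcal L_0$ is bounded, with norm $\lesssim1$, even when each function in $X$ is given one derivative less. In particular it is compact.

To invert $\mathcal L_0$, subtract solutions of the Dirichlet problems for the interior sources, and absorb their normal derivatives in the $j$'s. What remains is harmonic. In a mode $k>0$, eliminating $F$ and $\dot g$ leaves

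$$
kW_k-aC\,V_k=j_3+j_2/R,\qquad Rk^2W_k+kV_k=j_4+Rk^2j_1 .
$$

The determinant is $k^2(1+aCR)=k^2\sigma CR$, by Eq. (6). Solving gives $W$ in $\mathsf H^{9/2}$ and $V$ in $\mathsf H^{7/2}$ on the circle, as required.

In the second system the harmonic modes are $r^k$ and $I_0(k\rho)$. The corresponding factor is $k[1+I_1(kR)/I_0(kR)]$, which lies between $k$ and $2k$.

For $k=0$ there remain four equations for the four numbers $W_0,V_0,F_0,\beta$. Thus $\mathcal L_0$, and with it $\mathcal L$, is a Fredholm operator of index zero. Moreover $\|v\|_X\lesssim\|\mathcal L_0v\|_Y+\|v\|_0$, where $\|v\|_0$ is the sum of $|\beta|$ and the $L^2$ norms of the other components. Estimating $\mathcal L-\mathcal L_0$ by interpolation gives

$$
\|v\|_X\lesssim\varepsilon+\|v\|_0,\qquad\varepsilon\equiv\|\mathcal Lv\|_Y .
$$

It therefore suffices to prove $\|v\|_0\lesssim\varepsilon$. This gives injectivity, hence invertibility, and also the bound (16).

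For Eqs. (A3) this is an energy estimate. Subtracting an extension of $j_5$, we may assume $\psi=u$ on the wall. Multiply the two interior equations by $e^{w_0}\psi$ and $\rho u$, and integrate. Both weights equal $R$ on the wall, so

$$
\int_De^{w_0}|\nabla\psi|^2+\int\rho\,|\nabla u|^2\,d\rho\,dx
=R\oint\psi j_6\,d\theta-\int_De^{w_0}\psi e_3-\int\rho\,ue_4\,d\rho\,dx .
$$

Both functions have zero angular mean. The Poincaré and trace inequalities then bound their $L^2$ norms by $\varepsilon$, up to a power of $2R$.

### A.2 The interior of the soliton

We turn to Eqs. (A1) and (A2). From now on $F_1\approx F_2$ means $\sup|F_1-F_2|\lesssim\varepsilon$. With $\Delta_q=\partial_z^2+b\,\partial_z+C^{-2}\partial_\theta^2$ and $\hat e_i=e^{-2\nu_0}e_i$, Eqs. (A1) read

$$
\Delta_qW+2aW'-12\alpha^2V=\hat e_1,\qquad\Delta_qV-\tfrac12aW'=\hat e_2. \tag{A4}
$$

Introduce

$$
\mu=\frac{W'-3hW-aV}{4h}=e^{w_0}\left(rW_r-aCV\right)-\tfrac34W .
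$$

The second form shows that $\mu\in\mathsf H^4(D)$ and that $\mu(0)=-\frac34W(0)$. Equations (5) and (A4) give first

$$
4h\mu'=\hat e_1-\left(b+\tfrac12a\right)W'-\ddot W/C^2+6\alpha^2V-aV' .
$$

On differentiating again and using Eqs. (A4), all terms in $W$ and $V$ cancel:

$$
4h\,\Delta_q\mu=\hat e_1'+\left(b+\tfrac12a\right)\hat e_1-a\hat e_2. \tag{A5}
$$

Since $1/(4h)=Ce^{w_0}$ and $C\partial_z=r\partial_r$, this equation bounds $\Delta\mu$ in $\mathsf H^2(D)$. On the wall, Eqs. (A2a–c) and (6) give

$$
\mu=\beta+Rj_3+j_2-\tfrac34j_1 .
$$

The Dirichlet estimate therefore yields $\|\mu-\beta\|_{\mathsf H^4}\lesssim\varepsilon$. In particular

$$
\beta\approx-\tfrac34W(0). \tag{A6}
$$

The functions $W$, $V$ and $\mu$ are of class $\mathcal C^2$ and even under $\zeta\to-\zeta$. Their gradients vanish at the origin, and so

$$
|\mu-\mu(0)|+|\ddot\mu|\lesssim z^2\varepsilon. \tag{A7}
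$$

Next define

$$
Z=\int_0^zV\,dz,\qquad\hat W=W-W(0)-aZ .
$$

Since $a'=3ha$, we have $\hat W'-3h\hat W=4h\,(\mu-\mu(0))$. The function $G=Ce^{-w_0/2}$ satisfies $G'=3hG$ and vanishes linearly at the origin, whereas $\hat W=O(z^2)$. Hence

$$
\hat W=G\int_0^z\frac{4h\,(\mu-\mu(0))}{G}\,dz ,
$$

and Eq. (A7) shows that

$$
\hat W\approx0,\qquad\hat W'\approx0,\qquad\partial_\theta^2\hat W\approx0. \tag{A8}
$$

Finally, put

$$
Q=C\,\Delta_q(Z/C)=Z''-bZ'-b'Z+\ddot Z/C^2 .
$$

Using $b'+b^2=a^2/4$ and then the second of Eqs. (A4), we find

$$
\frac{(C^2Q)'}{C^2}=\Delta_qV-\tfrac12a\,(aZ)'=\hat e_2+\tfrac12a\hat W' .
$$

As $C^2Q\to0$ at the origin, integration gives $|Q|\lesssim z\varepsilon$. The function $Z/C$ is bounded, so the origin is a removable singularity, and

$$
Q\approx0,\qquad\Delta(Z/C)\approx0\quad\text{on }D. \tag{A9}
$$

### A.3 The displacement of the wall

On the wall, Eqs. (A2a), (A2b), (A6), (A8) and (A9) give

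$$
F\approx W(0)+aZ,\qquad\ddot F\approx a\ddot Z,\qquad\dot g-F\approx V-\tfrac34aZ,\qquad V'\approx bV+b'Z-\ddot Z/C^2 .
$$

Insert these into Eq. (A2d), divide by $C$, and use $4hCR=1$. The result is

$$
\left(b-h-\frac\sigma2\right)V+\left(b'+\frac34ha\right)Z-\left(1+\frac a{4h}\right)\frac{\ddot Z}{C^2}\approx0 .
$$

By Eqs. (5) and (6), the three brackets equal $0$, $-\frac94h\sigma$ and $\sigma/(4h)$. Since $3hC=3/(4R)$, we arrive at

$$
\ddot Z+\left(\frac3{4R}\right)^2Z\approx0\qquad\text{on the wall}. \tag{A10}
$$

Now $0<3/(4R)\le1$, and $Z$ contains only the modes $k=0,2,4,\dots$ There is no resonance, and Eq. (A10) gives $\|Z\|_{\mathsf H^2(S^1)}\lesssim\varepsilon$.

Together with Eq. (A9), this implies $\|Z/C\|_{\mathsf H^2(D)}\lesssim\varepsilon$. Consequently $V=(C'+r\partial_r)(Z/C)$ has norm $\lesssim\varepsilon$ in $L^2(D)$ and in $L^2(S^1)$.

Averaging Eq. (A2b) over $\theta$ now gives $\beta\approx\frac14W(0)$. Comparison with Eq. (A6) shows that $W(0)\approx0$ and $\beta\approx0$. The bounds on $W=W(0)+aZ+\hat W$, on $f$ and on the odd function $g$ follow from Eqs. (A8), (A2a) and (A2b). Hence $\|v\|_0\lesssim\varepsilon$, which proves Eq. (16).
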